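\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\tR}{\widetilde{\mathcal R}}
\newcommand{\tI}{\widetilde{\mathcal I}}
\newcommand{\dist}{\operatorname{dist}}

\title{Approximation and non-approximability of the Aubry set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
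\maketitle

\begin{abstract}
We ask whether the Aubry set of a Tonelli Lagrangian on $\T^d$ can be obtained
as the limit of a sequence of approximations. We introduce a variational
discretization with an explicit tolerance. Its discrete Ma\~n\'e sets converge
to the Ma\~n\'e set for every Tonelli Lagrangian. Its discrete Aubry sets also
converge, and their limit is the Aubry set if $d\le2$, if $d=3$ and the
Lagrangian is $C^4$, or if there are at most countably many static classes.
We then show that no method based on finitely many samples, and no upper
semicontinuous method, converges to the Aubry set of all $C^{2d-3}$ Lagrangians
when $d\ge3$, or of all $C^\infty$ Lagrangians when $d\ge16$. In particular, a
scheme which recovers the Aubry set of every Tonelli Lagrangian exists if and
only if $d\le2$.

\medskip
\noindent\textbf{2020 AMS:} 35F21; 37J51; 49L25; 49M25; 03D78.
\end{abstract}

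\section{Introduction}

Let $L$ be a Tonelli Lagrangian on $\T^d$, with Hamiltonian $H$ and critical
value $\alpha(H)$. The projected Aubry set $\mathcal A_L$ is a uniqueness set
for the equation
\[
  H(x,Du)=\alpha(H),\qquad x\in\T^d,
\]
and it is the set on which no subsolution can be strict
\cite{Fathi,FS}. Its lift $\tA_L$ to phase space lies between the Mather set
and the Ma\~n\'e set $\tN_L$.

The critical value and the critical solutions can be approximated by
discretizing the action \cite{Gomes,GT,ST}. Much less is known for the Aubry
set, whose numerical recovery is described in \cite{TY} as a longstanding
challenge. Camilli and Mendico \cite{CM} study the exact Aubry and Ma\~n\'e sets
of the time-discrete action. They obtain upper limits, and they prove full
convergence of the Aubry sets in special situations, such as a single closed
orbit or finitely many nondegenerate equilibria. Already two periodic orbits
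are not covered. In \cite{CM2} they use almost minimizing measures to recover
the Mather set. Tran and Yu \cite{TY} obtain the Aubry set of a smooth
Hamiltonian with $d\le3$ from Evans' variational approximation, by an
\emph{iterated} limit: the approximation is refined first, and a threshold is
sent to zero afterwards. This does not say which threshold should be used at a
given stage.

Here we consider the question behind these works: is there any sequence of
approximations which converges to the Aubry set for all Lagrangians? For
$2\le\sigma\le\infty$, let $\mathscr L_d^\sigma$ be the class of Tonelli
Lagrangians on $\T^d$ of class $C^\sigma$, with the topology of $C^\sigma$
convergence on compact sets. Non-integer values of $\sigma$ refer to H\"older
classes. Thus $\mathscr L^2_d$ is the class of all Tonelli Lagrangians.

\begin{definition}\label{def:scheme}
A \emph{scheme} on $\mathscr L_d^\sigma$ is a sequence of maps $\mathcal S_k$
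from $\mathscr L_d^\sigma$ to the compact subsets of $\T^d$, each of which has
at least one of the following properties.
\begin{enumerate}
\item[(S1)] For every $L$ there is a finite subset of $\T^d\times\R^d$ such that
$\mathcal S_k(L')=\mathcal S_k(L)$ whenever $L'$ and $L$ have the same values and
the same derivatives of order at most $\sigma$ on this set.
\item[(S2)] If $L_n\to L$, then
$\limsup_n\mathcal S_k(L_n)\subset\mathcal S_k(L)$.
\end{enumerate}
The scheme \emph{recovers the Aubry set} if $\mathcal S_k(L)\to\mathcal A_L$ in
the Hausdorff distance for every $L\in\mathscr L_d^\sigma$.
\end{definition}

Property (S1) allows exact samples, chosen adaptively, followed by an arbitrary
computation. It corresponds to the general algorithms of the theory of the
solvability complexity index \cite{SCI}. Property (S2) allows
infinite-dimensional intermediate problems. No rate and no uniformity in $L$
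are required. Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $d\le2$, or if $d=3$ and $\sigma\ge4$, there is an explicit scheme on
$\mathscr L^\sigma_d$ which recovers the Aubry set.
\item If $d\ge3$ and $\sigma<2d-2$, no scheme on $\mathscr L^\sigma_d$ recovers
the Aubry set.
\item If $d\ge16$, no scheme on $\mathscr L^\sigma_d$ recovers the Aubry set,
for any $\sigma\le\infty$.
\end{enumerate}
\end{theorem}

This settles the question for the class of all Tonelli Lagrangians in every
dimension, and for every $\sigma$ when $d\le3$ or $d\ge16$. We do not decide the
range $4\le d\le15$, $\sigma\ge2d-2$, nor the real-analytic case.

\emph{A convergent scheme.} We relax the calibration identity by $\sqrt\tau$ on
each transition, where $\tau$ is the time step. We then keep the transitions
which lie on a cycle almost calibrated by some almost subsolution. No bound is
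imposed on the total action of the cycle, and this is why a second limit is
not needed. For every $L$ these sets converge to a compact set between $\tA_L$
and $\tN_L$, and the same construction with bi-infinite paths converges to
$\tN_L$ (Theorem~\ref{thm:conv}). The first limit is $\tA_L$ under a condition
which holds in low dimension by the work of Fathi, Figalli and Rifford
\cite{FFR}. It also holds for any finite union of equilibria and periodic
orbits (Corollary~\ref{cor:conv}). The identification of the limit uses the
level-separation argument of Bernard \cite{Bernard}, as does \cite{CM}.

\emph{An obstruction to all schemes.} We place infinitely many barriers in
series. Each barrier can be removed by an arbitrarily small perturbation. A
fixed open set is contained in the Aubry set if all barriers are removed, and
is disjoint from it otherwise. By Baire's theorem, no scheme can distinguish
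the two cases. In finite smoothness the barrier is a potential vanishing on a
snowflake curve, in the spirit of the examples of Whitney \cite{Whitney} and
Mather \cite{Mather}.

\emph{Smooth Lagrangians.} Sard-type theorems exclude smooth barriers of this
kind \cite{Sorrentino,FFR}. We replace the potential by an auxiliary smooth
flow which repeatedly tests, at all scales, whether the position lies on the
curve. The construction borrows the Liouville time scales of Anosov and Katok
\cite{AK}, Bennett's device of undoing a computation \cite{Bennett}, and
Hooper's idea of interrupting long computations by short ones \cite{Hooper}.
It also gives a single computable smooth Lagrangian whose Aubry set is not the
limit of any computable sequence of finite sets (Corollary~\ref{cor:comp}).

\smallskip
Section~\ref{sec:cont} collects the facts we need from the continuous theory.
Section~\ref{sec:conv} defines the discrete sets and proves their convergence.
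Section~\ref{sec:obs} develops the obstruction and treats finite smoothness.
The smooth construction is in Section~\ref{sec:smooth}.

\section{Preliminaries from weak KAM theory}\label{sec:cont}

A Tonelli Lagrangian is a $C^2$ function on $X:=\T^d\times\R^d$ which is
uniformly superlinear in $v$ and has $D^2_{vv}L>0$. We write $\phi_t$ for its
Euler--Lagrange flow, $h_t(x,y)$ for the least action from $x$ to $y$ in time
$t$, and $\alpha=\alpha(H)$. The constant $\alpha$ is the least $a\in\R$ for
which some $u:\T^d\to\R$ satisfies
\begin{equation}\label{eq:dom}
  u(y)-u(x)\le h_t(x,y)+at\qquad\text{for all }x,y\in\T^d,\ t>0.
\end{equation}
The functions satisfying \eqref{eq:dom} with $a=\alpha$ are the \emph{critical
subsolutions}. They are equi-Lipschitz. For such a function, $\tI(u)$ is the
compact invariant set of initial data of the trajectories $\gamma$ with
\[
  u(\gamma(t))-u(\gamma(s))=\int_s^t\bigl(L(\gamma,\dot\gamma)+\alpha\bigr)
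  \qquad\text{for all }s<t.
\]
A point $z$ of a compact invariant set $K$ is \emph{chain recurrent in $K$} if,
for every $\varepsilon>0$, there are $z=z_0,z_1,\dots,z_n=z$ in $K$, with
$n\ge1$, and times $t_i\ge1$ such that
$d_X(\phi_{t_i}(z_i),z_{i+1})\le\varepsilon$.

The following facts are standard; see \cite{Fathi,FS,Bernard}.

\begin{proposition}\label{prop:facts}
\begin{enumerate}
\item $\tN_L=\bigcup_u\tI(u)$ and $\tA_L=\bigcap_u\tI(u)$, where $u$ ranges over
the critical subsolutions. Both sets are nonempty and compact.
\item $x\in\mathcal A_L$ if and only if $\inf_{t\ge1}\{h_t(x,x)+\alpha t\}=0$.
\item Every point of $\tA_L$ is chain recurrent in $\tA_L$.
\item There is a $C^1$ critical subsolution $u^\sharp$ such that the
nonnegative function $L(x,v)+\alpha-Du^\sharp(x)\cdot v$ vanishes exactly on
$\tA_L$.
\end{enumerate}
\end{proposition}

Following \cite{Bernard}, we consider the set
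\[
  \tR_L:=\{z:\ z\text{ is chain recurrent in }\tI(u)
  \text{ for some critical subsolution }u\}.
\]
By Proposition~\ref{prop:facts}, $\tA_L\subset\tR_L\subset\tN_L$.

\begin{assumption}\label{ass}
For all critical subsolutions $u_1,u_2$, the set $(u_1-u_2)(\mathcal A_L)$ has
empty interior in $\R$.
\end{assumption}

The difference $u_1-u_2$ induces a $1$-Lipschitz function on the quotient Aubry
set, that is, the set of static classes with Mather's distance. Hence
Assumption~\ref{ass} holds if this quotient has zero one-dimensional Hausdorff
measure. This is the case if it is at most countable. By
\cite[Theorem~1.1]{FFR}, it is also the case if $d\le2$, or if $d=3$ and $H$ is
$C^{3,1}$. Recall that $H$ is $C^4$ whenever $L$ is.

\begin{lemma}\label{lem:RA}
Under Assumption~\ref{ass}, $\tR_L=\tA_L$.
\end{lemma}

\begin{proof}
We recall the argument of \cite{Bernard}. View $f:=u^\sharp-u$ as a function on
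$\tI(u)$. By Proposition~\ref{prop:facts}(4), $f$ is nonincreasing along the
flow, and $f(\phi_1z)<f(z)$ unless $z\in\tA_L$. Let
$z\in\tI(u)\setminus\tA_L$ and choose $c\in(f(\phi_1z),f(z))$ outside
$f(\tA_L)$. Then $f\circ\phi_1<c$ on the compact set $K:=\{z\}\cup\{f\le c\}$.
Hence there is $c'<c$ with $f\circ\phi_t\le c'$ on $K$ for all $t\ge1$. For
small $\varepsilon$, every $\varepsilon$-chain starting at $z$ lies in
$\{f\le c\}$ from its second point on, and cannot return to $z$.
\end{proof}

\section{Convergence of the relaxed discrete sets}\label{sec:conv}

Let $\tau=1/k$, with $k$ a positive integer, and set
\[
  \mathcal G_\tau:=(\tau^2\Z/\Z)^d,\qquad
  \mathcal E_\tau:=\{(x,v):\ x\in\mathcal G_\tau,\ v\in\tau\Z^d,\ |v|\le1/\tau\}.
\]
A \emph{transition} $(x,v)\in\mathcal E_\tau$ leads from $x$ to
$x+\tau v\in\mathcal G_\tau$. Paths and cycles refer to this finite directed
graph. For $w:\mathcal G_\tau\to\R$ and $a\in\R$, define the defect
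\[
  G_{w,a}(x,v):=L(x,v)+a-\frac{w(x+\tau v)-w(x)}{\tau}.
\]

\begin{definition}
The pair $(w,a)$ is \emph{admissible} if $G_{w,a}\ge-\sqrt\tau$ on
$\mathcal E_\tau$. A path is \emph{tight} for $(w,a)$ if $G_{w,a}\le\sqrt\tau$
on each of its transitions. We denote by $\mathsf N^\tau_L$ the set of
transitions lying on a bi-infinite path which is tight for some admissible
pair, and by $\mathsf A^\tau_L$ the set of those lying on a cycle which is tight
for some admissible pair.
\end{definition}

These sets depend only on the values of $L$ on $\mathcal E_\tau$. They can be
found by solving one linear feasibility problem for each subset of
$\mathcal E_\tau$. Neither the critical value nor any bound on $L$ has to be
known. We make no claim of efficiency.

\begin{theorem}\label{thm:conv}
For every Tonelli Lagrangian on $\T^d$,
\[
  \mathsf N^\tau_L\longrightarrow\tN_L,\qquad
  \mathsf A^\tau_L\longrightarrow\tR_L\qquad\text{as }\tau\to0,
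\]
in the Kuratowski sense and in the Hausdorff distance.
\end{theorem}

In this section constants depend only on $L$ and $d$, unless stated otherwise.
To \emph{round} a sequence of points of $\R^d$ means to replace each of them by
a nearest point of $\tau^2\Z^d$. This changes positions by $O(\tau^2)$ and
discrete velocities by $O(\tau)$.

\subsection{Upper Kuratowski limit}

\begin{lemma}\label{lem:compact}
Let $\tau\to0$ along a sequence. Let $(w_\tau,a_\tau)$ be admissible, with
$\min w_\tau=0$, and let $(e^\tau_i)_{i\in\Z}$ be a tight path for this pair.
Then the velocities of these paths are uniformly bounded, and there is a
critical subsolution $u$ such that, along a subsequence,
\begin{equation}\label{eq:unif}
  \sup_{i\in\Z}\Bigl[\dist_X\bigl(e_i^\tau,\tI(u)\bigr)
  +d_X\bigl(\phi_1(e^\tau_i),e^\tau_{i+1/\tau}\bigr)\Bigr]\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
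\emph{Step 1: a priori bounds.} The transitions $(x,0)$ give
$a_\tau\ge-1-\max L(\cdot,0)$. Averaging the defect along the tight path gives
$a_\tau\le1-\min L$. By rounding a segment, two grid points $x,y$ can be joined
by at most $d_{\T^d}(x,y)/\tau+1$ transitions of speed at most $2$. Hence
\begin{equation}\label{eq:lip}
  |w_\tau(y)-w_\tau(x)|\le C\bigl(d_{\T^d}(x,y)+\tau\bigr).
\end{equation}
On a tight path we thus have $L(x,v)\le C(1+|v|)$, and superlinearity bounds
$|v|$.

Along a subsequence, $a_\tau\to a$ and, by \eqref{eq:lip},
$\max_{\mathcal G_\tau}|w_\tau-u|\to0$ for a Lipschitz function $u$. Sample a
$C^2$ curve at the times $i\tau$, round it, sum the admissibility inequalities
and let $\tau\to0$. Since minimizers for $h_t$ are $C^2$, this proves
\eqref{eq:dom} for $(u,a)$.

\emph{Step 2: limits of tight paths.} Shifts of tight paths are tight. To prove
\eqref{eq:unif}, it therefore suffices to show that any sequence of tight paths
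for $(w_\tau,a_\tau)$ has a subsequence with $e^\tau_0\to z$ and
$e^\tau_{1/\tau}\to\phi_1(z)$ for some $z\in\tI(u)$.

The piecewise affine interpolations of the paths are equi-Lipschitz, so a
subsequence converges locally uniformly to a curve $\gamma$. Summing the
tightness inequalities and using the lower semicontinuity of the action, we get
\[
  \int_s^t\bigl(L(\gamma,\dot\gamma)+a\bigr)\le u(\gamma(t))-u(\gamma(s)),
  \qquad s<t.
\]
By \eqref{eq:dom}, equality holds and $\gamma$ is a minimizer, hence an
Euler--Lagrange trajectory. Moreover $a\ge\alpha$. Comparison with a critical
subsolution along $\gamma$ shows that $(a-\alpha)(t-s)$ is bounded above. Thus
$a=\alpha$ and $z:=(\gamma(0),\dot\gamma(0))\in\tI(u)$.

\emph{Step 3: velocities.} Write $e^\tau_i=(x_i,v_i)$ and
$\bar v_M:=M^{-1}\sum_{0\le i<M}v_i$. Compare the first $M$ transitions with the
rounded segment having the same lifted endpoints, whose velocities are
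$\bar v_M+O(\tau)$. The total increment of $w_\tau$ is the same along both
paths. Tightness of the first and admissibility along the second give
\[
  \frac1M\sum_{0\le i<M}L(x_0,v_i)\le L(x_0,\bar v_M)+CM\tau+2\sqrt\tau .
\]
By uniform convexity on bounded sets,
$M^{-1}\sum_{0\le i<M}|v_i-\bar v_M|^2\le C(M\tau+\sqrt\tau)$. Therefore
$|\bar v_{M/2}-\bar v_M|\le C(\sqrt{M\tau}+\tau^{1/4})$ for even $M$. Summing
over dyadic scales, for every power of two $M\le1/\tau$ we obtain
\[
  |v_0-\bar v_M|\le C\sqrt{M\tau}+C\tau^{1/4}\log(1/\tau).
\]
Fix $t\in(0,1)$ and take $M\tau\in[t/2,t]$. Then
$\bar v_M=\dot\gamma(0)+O(t)+o(1)$ by Step 2. Letting $\tau\to0$ and then
$t\to0$ gives $v_0\to\dot\gamma(0)$. The same argument at the index $1/\tau$
gives $v_{1/\tau}\to\dot\gamma(1)$.
\end{proof}

\begin{proposition}\label{prop:upper}
$\limsup_{\tau\to0}\mathsf N^\tau_L\subset\tN_L$ and
$\limsup_{\tau\to0}\mathsf A^\tau_L\subset\tR_L$.
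\end{proposition}

\begin{proof}
Suppose that $e^\tau_0\to z$ in Lemma~\ref{lem:compact}. Then
$z\in\tI(u)\subset\tN_L$. If the paths are periodic, with periods $n_\tau$, then
the sequence $e^\tau_{j/\tau}$, $0\le j\le n_\tau$, begins and ends at
$e^\tau_0$. Replace its endpoints by $z$ and its other points by nearest points
of $\tI(u)$. By \eqref{eq:unif} we obtain closed chains in $\tI(u)$ whose
jumps tend uniformly to zero. Thus $z\in\tR_L$.
\end{proof}

\subsection{Lower Kuratowski limit}

\begin{proposition}\label{prop:lower}
For small $\tau$, every point of $\tN_L$ is within $C\tau$ of
$\mathsf N^\tau_L$, and every point of $\tR_L$ is within $C\tau$ of
$\mathsf A^\tau_L$.
\end{proposition}

\begin{proof}
Let $u$ be a critical subsolution. Since $u$ is Lipschitz and $L$ is
superlinear, $G_{u,\alpha}(x,v)\ge0$ for large $|v|$. For bounded $|v|$,
inequality \eqref{eq:dom} along the segment from $x$ to $x+\tau v$ gives
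$G_{u,\alpha}(x,v)\ge-C\tau$. So $(u|_{\mathcal G_\tau},\alpha)$ is admissible
for small $\tau$.

Let $\gamma$ be a trajectory in $\tI(u)$; its velocity and acceleration are
bounded. Suppose that the lifted endpoints of a transition $(x,v)$ are
$\gamma(t)+O(\tau^2)$ and $\gamma(t+\tau)+O(\tau^2)$. Then
$v=\dot\gamma(t)+O(\tau)$ and
\[
  u(x+\tau v)-u(x)=\int_t^{t+\tau}\bigl(L(\gamma,\dot\gamma)+\alpha\bigr)+O(\tau^2)
  =\tau\bigl(L(x,v)+\alpha\bigr)+O(\tau^2).
\]
Hence $G_{u,\alpha}(x,v)=O(\tau)$. Rounding the points $\gamma(i\tau)$ gives a
tight path, which proves the first assertion.

Now let $z$ be chain recurrent in $\tI(u)$, and take a closed $\tau^2$-chain
through $z$, with times $t_j\ge1$. Sample its $j$-th orbit segment with step
$t_j/\lceil t_j/\tau\rceil=\tau+O(\tau^2)$. Replace the last sample of each
segment by the first sample of the next one, and round. This gives a cycle all
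of whose transitions are of the type just considered. It is tight, and its
first transition is within $C\tau$ of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give Kuratowski convergence.
In particular $\tR_L$ is closed. By Lemma~\ref{lem:compact}, the discrete sets
lie in a fixed compact set for small $\tau$, so the convergence also holds in
the Hausdorff distance.
\end{proof}

Together with Lemma~\ref{lem:RA}, this gives the following.

\begin{corollary}\label{cor:conv}
Under Assumption~\ref{ass}, $\mathsf A^\tau_L\to\tA_L$ in the Hausdorff
distance. In particular, this holds if $d\le2$, if $d=3$ and $L\in C^4$, or if
$L$ has at most countably many static classes.
\end{corollary}

The projections of $\mathsf A^{1/k}_L$ to $\T^d$ satisfy (S1). This proves
Theorem~\ref{thm:main}(1).

\section{An obstruction to convergence}\label{sec:obs}

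\subsection{A category argument}

Let $\mathcal P$ be the compact metrizable space of sequences
$N=(N_i)_{i\ge1}$ with $N_i\in\{0,1,2,\dots\}\cup\{\infty\}$, with the product
topology. Let $\mathcal F\subset\mathcal P$ be the set of sequences all of whose
entries are finite. Each condition $N_i\ge n$, with $n$ finite, is both open
and closed.

\begin{proposition}\label{prop:baire}
Let $N\mapsto L_N\in\mathscr L^\sigma_d$ be continuous. Suppose that, at each
point of $X$, the value of $L_N$ and all its derivatives of order at most
$\sigma$ form a locally constant function of $N$. Suppose also that there is a
nonempty open set $U\subset\T^d$ with
\begin{equation}\label{eq:dich}
  U\subset\mathcal A_{L_N}\quad\text{if }N\in\mathcal F,\qquad
  U\cap\mathcal A_{L_N}=\varnothing\quad\text{if }N\notin\mathcal F.
\end{equation}
Then no scheme on $\mathscr L^\sigma_d$ recovers the Aubry set.
\end{proposition}

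\begin{proof}
Suppose that $(\mathcal S_k)$ does, and fix a closed ball $K\subset U$. The set
\[
  \mathcal P_k:=\{N:\ \mathcal S_k(L_N)\cap K\ne\varnothing\}
\]
is closed. Under (S2) this follows from continuity of $N\mapsto L_N$. Under
(S1), the map $N\mapsto\mathcal S_k(L_N)$ is locally constant. By
\eqref{eq:dich} and Hausdorff convergence,
$\mathcal F=\bigcup_n\bigcap_{k\ge n}\mathcal P_k$.

The complement of $\mathcal F$ is dense, so every closed subset of $\mathcal F$
is nowhere dense. Hence $\mathcal F$ is meagre. Its complement is also meagre,
being the union of the closed nowhere dense sets $\{N_i=\infty\}$. This
contradicts Baire's theorem.
\end{proof}

A diagonal linear change of variables preserves the hypotheses of this
proposition. We may therefore work on products of circles of arbitrary
lengths.

\subsection{A snowflake curve}

We need a curve of von Koch type whose dimension is close to that of the
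ambient space. Such curves are classical \cite{Assouad}. We give the
construction because its exact self-similarity is used in
Section~\ref{sec:smooth}.

\begin{lemma}\label{lem:curve}
Let $m\ge3$ and $2\le\theta_0<m$. There are $\theta>\theta_0$, odd integers
$\lambda\ge3$ and $Q=\lambda^\theta$, and a curve
$\gamma:[0,1]\to\{r\in\R^m:\ r_1\ge0,\ |r|\le1\}$ from $0$ to $e_1$, such that
\begin{equation}\label{eq:snow}
  C^{-1}|s-s'|\le|\gamma(s)-\gamma(s')|^\theta\le C|s-s'|.
\end{equation}
Moreover, there are points $0=P_0,P_1,\dots,P_Q=e_1$ and orientation
preserving similarities $S_1,\dots,S_Q$ of ratio $1/\lambda$ which map
$\Gamma:=\gamma([0,1])$ into itself and satisfy
\begin{equation}\label{eq:ends}
  (S_i(0),S_i(e_1))=
  \begin{cases}(P_{i-1},P_i),& i\text{ odd},\\ (P_i,P_{i-1}),& i\text{ even}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta:=\{|(r_2,\dots,r_m)|\le\frac12\min(r_1,1-r_1)\}$ be the double cone
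over $[0,e_1]$, and define the double cone over any segment by similarity. The
set $\Delta$ has diameter $1$, lies within $1/4$ of $[0,e_1]$, and has
half-angle less than $\pi/4$. Hence the double cones over two distinct edges of
a cubic lattice meet at most in a common endpoint.

Let $\lambda$ be large and odd. Choose a cube
$P+\lambda^{-1}\{0,\dots,\ell\}^m\subset\lambda^{-1}\Z^m$ within $1/10$ of
$e_1/2$, with $P$ on the first axis, $\ell$ odd and $\ell\ge c_m\lambda$. Fix a
path which starts at the corner of $\{0,\dots,\ell\}^{m-1}$ and visits each of
its points once. Follow it alternately forwards and backwards in the $\ell+1$
layers $r_1=\mathrm{const}$ of the cube. This gives a path through all points
of the cube which ends on the first axis. Extend it along that axis to a
self-avoiding lattice path $0=P_0,\dots,P_Q=e_1$.

The double cones over its edges lie in $\Delta$. The number $Q$ has the parity
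of $\lambda$, and $Q\ge\ell^m>\lambda^{\theta_0}$ if $\lambda$ is large. Choose
$S_i$ satisfying \eqref{eq:ends}, with linear part $1/\lambda$ times a signed
permutation matrix of determinant one.

Set $\Gamma_0=[0,e_1]$ and $\Gamma_{n+1}=\bigcup_iS_i(\Gamma_n)$. By induction,
$\Gamma_n\subset\Delta$ is a self-avoiding path in $\lambda^{-n}\Z^m$ with $Q^n$
edges. The constant speed parametrizations converge to a curve $\gamma$ which
maps the $j$-th interval of length $Q^{-n}$ into the double cone over the
$j$-th edge of $\Gamma_n$. Thus $|s-s'|\le Q^{-n}$ implies
$|\gamma(s)-\gamma(s')|\le2\lambda^{-n}$. If $|s-s'|>2Q^{-n}$, the corresponding
edges are disjoint, so $|\gamma(s)-\gamma(s')|\ge\lambda^{-n}/2$. These two
estimates give \eqref{eq:snow}.
\end{proof}

\subsection{Barriers in series}

Fix an integer $\Lambda\ge10$, view $\Gamma$ as a subset of
$(\R/\Lambda\Z)^m$, and set $\delta(r):=\dist(r,\Gamma)$. Let $b$ be a smooth
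function on $\R/\Lambda\Z$ which vanishes on $[0,1]$ and is positive elsewhere.
For $i\ge1$ let $\Sigma_i:=(1-2^{1-i},1-2^{-i})$. Choose a compact interval
$I_i\subset\Sigma_i$ and functions
$\chi_i,\widetilde\chi_i\in C_c^\infty(\Sigma_i;[0,1])$ such that
\[
  \widetilde\chi_i=1\ \text{on }I_i,\qquad
  \chi_i=1\ \text{on }\operatorname{spt}\widetilde\chi_i .
\]
We take them to be affine copies of the objects with $i=1$. Their $C^k$ norms
are then $O(2^{ki})$.

Let $\zeta$ range over another flat torus, possibly a point. We consider
Lagrangians of the form
\begin{equation}\label{eq:form}
  L=\tfrac12|\dot r-b(r_1)e_1|^2+\tfrac12|\dot\zeta-Z(r,\zeta)|^2+V(r,\zeta),
  \qquad V\ge0,
\end{equation}
where $V=0$ and $Z$ equals a constant $Z_0$ for $r_1\notin(0,1)$. Up to the
potential, this is Ma\~n\'e's Lagrangian of a vector field \cite{Mane}. Since
$L\ge0$ and there are arbitrarily long curves of zero action, $\alpha=0$. Set
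$U:=\{r_1\notin[0,1]\}$.

\begin{definition}
We call $L$ \emph{transparent} if, for every $i$, there are curves of
arbitrarily small action from $\{r_1=0\}$ to $\{r_1=1-2^{-i}\}$. We say that $L$
has a \emph{barrier} on $I_i$ if there are $K,\rho_*>0$ with the following
property. For $0<\rho\le\rho_*$, every curve defined on $[0,\rho^{2-\theta}]$,
with $r_1\in I_i$ and action at most $\rho^\theta$, satisfies
$\delta(r(0))\le K\rho$.
\end{definition}

\begin{lemma}\label{lem:cross}
If $L$ has a barrier on $I_i$, then the action of the curves in
$\{r_1\in I_i\}$ joining the two ends of $I_i$ is bounded below by a positive
constant.
\end{lemma}

\begin{proof}
Write $|I_i|=3\ell$; we may assume $2\rho_*\le\ell$. Take such a curve, starting
at time $t_0$, with action $E<\rho_*^\theta$. Let $\ell'<\infty$ be the length
of its $r$-component, and fix $\eta\in(0,\rho_*)$. Given $t_j$, set
\[
  \rho_j:=\max\Bigl\{\eta,\ \min\Bigl\{\rho_*,\frac{\delta(r(t_j))}{2K}\Bigr\}\Bigr\},
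\]
and let $t_{j+1}$ be the first later time at which $r$ is at distance
$2\rho_j$ from $r(t_j)$. This time exists as long as $r(t_j)$ is within $2\ell$
of $r(t_0)$. Since $\ell'<\infty$, there is a first index $n$ with
$d(r(t_n),r(t_0))\ge\ell$, and $t_{n+1}$ is still defined.

If $\rho_j>\eta$, the action on $[t_j,t_{j+1}]$ is at least $\rho_j^\theta$.
Indeed, if $t_{j+1}-t_j\le\rho_j^{2-\theta}$, the term $\frac12|\dot r|^2$
contributes at least $2\rho_j^\theta$. Otherwise the barrier property applies,
because $\delta(r(t_j))\ge2K\rho_j$. It follows that $\rho_j<\rho_*$, and hence
$\delta(r(t_j))\le2K\rho_j$, for all $j\le n$. At most $\ell'/\eta$ indices have
$\rho_j=\eta$. Therefore
\[
  \sum_{j\le n}\rho_j^\theta\le E+\ell'\eta^{\theta-1}.
\]
Let $\gamma(s_j)$ be a point of $\Gamma$ nearest to $r(t_j)$. Then
$|\gamma(s_{j+1})-\gamma(s_j)|\le4(K+1)\rho_j$, and \eqref{eq:snow} gives
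$|s_{j+1}-s_j|\le C\rho_j^\theta$. Using \eqref{eq:snow} again,
\[
  \ell\le2K(\rho_0+\rho_n)+|\gamma(s_n)-\gamma(s_0)|
  \le C\bigl(E+\ell'\eta^{\theta-1}\bigr)^{1/\theta}.
\]
Letting $\eta\to0$ gives $E\ge(\ell/C)^\theta$.
\end{proof}

\begin{proposition}\label{prop:dich}
If $L$ is transparent, then $U\subset\mathcal A_L$. If $L$ has a barrier on
some $I_i$, then $U\cap\mathcal A_L=\varnothing$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:facts}(2). The orbit of $(b(r_1)e_1,Z_0)$ through a
point of $U$ has zero action. It approaches $\{r_1=0\}$ in the future and
$\{r_1=1\}$ in the past. Within each of these two hypersurfaces, any two points
can be joined in time $T$ with velocity $(0,Z_0)+O(1/T)$, hence with action
$O(1/T)$. Points at distance $\varepsilon$ can be joined with action
$O(\varepsilon)$. If $L$ is transparent, these pieces combine into long loops of
arbitrarily small action through the given point.

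Suppose now that $L$ has a barrier on $I_i$, and take a loop of duration at
least one based at a given point of $U$. If $r_1$ has nonzero winding number,
the loop crosses $I_i$ and Lemma~\ref{lem:cross} applies. Otherwise
$\int b(r_1)\dot r_1=0$, and the action is at least
$\frac12\int_0^1(\dot r_1^2+b(r_1)^2)$. This is bounded away from zero, since
$b(r_1(0))>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $m=d$. By Lemma~\ref{lem:curve} we can arrange that
$\sigma<\kappa<2\theta-2$ for some $\kappa$. Mollifying indicator functions at
scale $2^{-n-3}$, we find smooth functions $V_n(r)\ge0$, $n\ge0$, such that:
\begin{itemize}
\item $V_0=1$ on $\{\delta\ge1/2\}$, and $V_n=2^{-n\kappa}$ on
$\{2^{-n-1}\le\delta\le2^{-n}\}$;
\item $V_n=0$ on $\{\delta\le2^{-n-3}\}$ and, if $n\ge1$, on
$\{\delta\ge2^{2-n}\}$;
\item $\|V_n\|_{C^\sigma}\le C2^{-n(\kappa-\sigma)}$.
\end{itemize}
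Set
\[
  L_N:=\tfrac12|\dot r-b(r_1)e_1|^2
  +\sum_{i\ge1}\ \sum_{0\le n\le N_i}2^{-i^2}\chi_i(r_1)V_n(r).
\]
The series converges in $C^\sigma$, uniformly in $N$, so $N\mapsto L_N$ is
continuous. Each point lies in the supports of finitely many of the functions
$\chi_iV_n$. Hence the value and the derivatives of $L_N$ at a point are locally
constant in $N$.

Let $N\in\mathcal F$. On $\{0\le r_1\le1-2^{-i}\}$ only finitely many terms
occur, and they vanish near $\Gamma$. Follow a fine polygonal approximation of
$\gamma$ until $r_1$ first equals $1-2^{-i}$. Done in time $T$, this costs
$O(1/T)$. So $L_N$ is transparent.

Let $N_i=\infty$. On $\{r_1\in I_i\}$ the potential is at least
$c\min(\delta,1)^\kappa$. A curve in this set with action at most $\rho^\theta$
moves by at most $\sqrt2\rho$ in time $\rho^{2-\theta}$. If
$\delta(r(0))>3\rho$, its action would be at least $c\rho^{\kappa+2-\theta}$,
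which exceeds $\rho^\theta$ for small $\rho$. So $L_N$ has a barrier on $I_i$.
Propositions~\ref{prop:dich} and~\ref{prop:baire} conclude the proof.
\end{proof}

\section{Smooth Lagrangians}\label{sec:smooth}

From now on $m=3$ and $\theta>2$. We shall test whether $r$ is within
$\lambda^{-j}$ of $\Gamma$ by copying $r$ into an auxiliary variable, magnifying
the copy $j$ times, and checking that it stays bounded. The test is then run
backwards. Tests of increasing depth are performed at rapidly decreasing speeds,
so that their superposition is smooth.

\subsection{Testing the distance to the curve}

An additional real variable $x$ selects the magnifications. Choose disjoint
compact intervals $M_1<\dots<M_{Q-1}$ in $(0,1)$. Let $x\mapsto S(x)$ be a smooth
family of orientation preserving similarities of ratio $1/\lambda$ such that:
\begin{itemize}
\item $S(x)=S_i$ on the $i$-th component of $\R\setminus\bigcup_jM_j$;
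\item for $x\in M_i$, the map $S(x)$ sends $e_1$ to $P_i$ if $i$ is odd, and
sends $0$ to $P_i$ if $i$ is even.
\end{itemize}
Such a family exists by \eqref{eq:ends}, since $SO(3)$ is connected. Let
$g:\R\to[-1,2]$ be smooth, with $g=2$ on $[1,\infty)$ and on $M_i$ for odd $i$,
and $g=-1$ on $(-\infty,0]$ and on $M_i$ for even $i$.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item If $|p_{l+1}-g(p_l)|\le1$ for $0\le l<j-1$, then
$S(p_0)\circ\dots\circ S(p_{j-1})$ maps at least one of the points $0,e_1$ into
$\Gamma$.
\item There is a continuous map $W:\R\to\Gamma$ with $W(0)=0$, $W(1)=e_1$ and
$W(x)=S(x)\bigl(W(g(x))\bigr)$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If no $p_l$ lies in $\bigcup_iM_i$, all the maps send $\Gamma$ into itself.
Otherwise let $l$ be the first index with $p_l\in M_i$ for some $i$. If $i$ is
odd, all later points lie in $[1,\infty)$, so the later maps equal $S_Q$ and fix
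$e_1$. Then $S(p_l)$ sends $e_1$ to $P_i\in\Gamma$, and the earlier maps send
$\Gamma$ into itself. If $i$ is even, use $S_1$ and $0$ instead.

(2) The equation is a fixed point problem for a contraction on the bounded
continuous maps $\R\to\R^3$. Its solution is
$W(x)=\lim_jS(x)\circ\dots\circ S(g^{j-1}(x))(w)$, for any $w\in\R^3$. By (1) it
takes values in $\Gamma$. The same formula gives $W(0)$ and $W(1)$.
\end{proof}

Write $\xi=(r,x)\in\R^4$ and $y=(p,q,w)\in\R\times\R\times\R^3$.

\begin{lemma}\label{lem:test}
There are an integer $R\ge5$ and constants $C,C_k$ such that, for every integer
$J\ge1$, there is a smooth map $Y_J(s,\xi,y)\in\R^5$, $1$-periodic in $s$, with
the following properties.
\begin{enumerate}
\item[(a)] Its support lies in $\{s\in(0,\frac12)+\Z,\ |\xi|\le R+4,\ |y|\le R+4\}$,
and
\[
  Y_J(\tfrac12-s,\cdot)=-Y_J(s,\cdot),\qquad
  |D_yY_J|\le CJ^2,\qquad \|Y_J\|_{C^k}\le C_kJ^{2k+2}.
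\]
\item[(b)] There is $\eta_J>0$ such that, if $x\in[0,1]$ and $|r-W(x)|\le\eta_J$,
every solution of $dy/ds=Y_J(s,\xi,y)$ with $|y(0)|\le R$ satisfies $|y(s)|\le R$
for all $s$.
\item[(c)] Let $\lambda^{-J}\le\rho\le1/C$ and $|\xi|\le R+2$. Let
$s:[t_0,t_1]\to[0,\frac14]$ be $C^1$, nondecreasing and onto. Suppose that an
absolutely continuous curve $y(t)$ satisfies
\[
  \int_{t_0}^{t_1}\bigl|\dot y-\dot s\,Y_J(s,\xi,y)\bigr|\,dt\le\rho,
  \qquad |y(t)|\le R+2\ \text{ whenever }\dot s(t)\ne0.
\]
Then $\delta(r)\le C\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the four diffeomorphisms of $\R^5$
\begin{align*}
  E_1(y)&=y/2, & E_2(y)&=(p+x,\ q,\ w+r),\\
  E_3(y)&=(p,\ q/2,\ w), & E_4(y)&=\bigl(q+g(p),\ -p,\ S(p)^{-1}(w)\bigr).
\end{align*}
Each is the endpoint of a smooth isotopy from the identity, which we take to be
stationary near its ends. For $E_1,E_2,E_3$ we use linear interpolation. The
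map $E_4$ is composed of $w\mapsto S(p)^{-1}(w)$, the shear $q\mapsto q+g(p)$ and
a rotation of the $(p,q)$-plane. For the first factor, join the identity to
$S(0)^{-1}$ through similarities and then use $S(tp)^{-1}$, $0\le t\le1$. Choose
$R\ge5$ such that, for $|\xi|\le3$, these isotopies keep $\{|y|\le5\}$ inside
$\{|y|\le R\}$.

Let $K_0$ be a large integer. Apply $E_1$ exactly $K_0J$ times, then apply
$E_2$, and then repeat the following block $J$ times: $K_0J$ applications of
$E_3$, followed by one of $E_4$. Concatenate these $O(J^2)$ isotopies on equal
subintervals of $[0,\frac14]$. Multiply the generating vector field by a cutoff
which equals one for $|\xi|,|y|\le R+3$. Extend it to $[\frac14,\frac12]$ by the
symmetry in (a), and by zero to $[\frac12,1]$. This defines $Y_J$ and proves (a).

(b) The initial contractions preserve $\{|y|\le R\}$. Let $p_l,w_l$ be the
values of $p,w$ after $E_2$ and $l$ blocks, and put
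$\varepsilon:=2^{-K_0J}R+\eta_J$. By Lemma~\ref{lem:W}(2) and induction,
\[
  |p_l-g^l(x)|+|w_l-W(g^l(x))|\le C_1^{\,l+1}\varepsilon
\]
as long as the right-hand side is at most one. Here we use that
$|q|\le\varepsilon$ before each application of $E_4$, and $C_1$ depends only on
$g$ and $S$. Choose $K_0$ independent of $J$, with $2^{K_0}\ge\lambda$, and then
$\eta_J\le1$, such that $C_1^{J+1}\varepsilon\le1$. After the initial
contractions, each isotopy then starts at a point with $|p|,|q|\le3$ and
$|w|\le2$. So $|y|\le R$ on $[0,\frac14]$. On $[\frac14,\frac12]$ the solution
retraces its path.

(c) Where $\dot s=0$ the curve moves by at most $\rho\le1$ in total. Hence
$|y|\le R+3$ throughout, and the cutoff plays no role. Apply Gronwall's
inequality separately on each isotopy. The state at its end is the image of the
state at its beginning under the corresponding $E_i$, up to an error, and the
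sum of all these errors is $O(\rho)$.

The maps $E_1,E_2,E_3$ are $1$-Lipschitz, and $2^{-K_0J}\le\rho$. Thus
$q=O(\rho)$ before each application of $E_4$. Let now $p_l,w_l$ be the values
just before the $(l+1)$-st application of $E_4$, and let $w_J$ be the final
value of $w$. Then
\[
  w_0=r+O(\rho),\qquad p_{l+1}=g(p_l)+O(\rho),\qquad
  w_l=S(p_l)(w_{l+1})+O(\rho).
\]
Since each $S(p_l)$ contracts by $1/\lambda$, we get
$r=S(p_0)\circ\dots\circ S(p_{J-1})(w_J)+O(\rho)$, with a constant independent
of $J$. As $|w_J|\le R+3$, Lemma~\ref{lem:W}(1) gives
$\delta(r)\le C\lambda^{-J}+C\rho\le 2C\rho$.
\end{proof}

\subsection{Superposition of the tests}

Let $\Omega:=(1,\sum_{n\ge1}2^{-n!})$. Truncating the series, we find
$k_n\in\Z^2$ such that
\[
  |k_n|\le2^{n!+1},\qquad
  \nu_n:=k_n\cdot\Omega\in[2^{-n\cdot n!},2^{1-n\cdot n!}].
\]
The $n$-th test will have frequency $\nu_n$ and depth $J_n:=2^{3^n}$. We shall
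use the relations
\begin{equation}\label{eq:scales}
  \log J_n=o(n!),\qquad
  \log(1/\nu_n)+\sum_{l\le n-2}J_l^2=o(J_{n-1}).
\end{equation}
Odd and even tests act on two different copies of $y$. For this reason the sum
in \eqref{eq:scales} needs to run only up to $n-2$. Write $l\prec n$ if
$1\le l<n$ and $l\equiv n\pmod 2$.

Let $\beta\ge0$ be a smooth function on $\R/\Z$, supported in $(\frac12,1)$, with
mean one. Let $B$ be a periodic primitive of $\beta-1$. For $z\in\T^2$ define
recursively
\begin{equation}\label{eq:clock}
  s_n(z):=k_n\cdot z+\nu_n\sum_{l\prec n}\frac{B(s_l(z))}{\nu_l}\in\R/\Z,
  \qquad a_n(z):=\prod_{l\prec n}\beta(s_l(z)).
\end{equation}
Since $(\beta(s_l)-1)a_l=a_{l+2}-a_l$, induction and telescoping give
\begin{equation}\label{eq:speed}
  \partial_\Omega s_n=\nu_na_n\ge0 .
\end{equation}
Thus the $n$-th test advances only while all earlier tests of the same parity
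are at rest.

Take $\Lambda=2R+10$. We work on the $16$-dimensional torus
$(\R/\Lambda\Z)^{14}\times\T^2$, with coordinates $(\xi,y^1,y^2,z)$. For
$N\in\mathcal P$ and $e\in\{1,2\}$ set
\begin{equation}\label{eq:field}
  c_n^N:=\sum_{i:\ i\le n\le N_i}\chi_i,\qquad
  Z^e_N(z,\xi,y):=\sum_{n\equiv e\ (2)}
  c^N_n(r_1)\,\nu_n a_n(z)\,Y_{J_n}(s_n(z),\xi,y).
\end{equation}
Let $\mathcal K_t:=\{|\xi|,|y^1|,|y^2|\le t\}$. Let $\Psi\ge0$ be smooth, with
$\Psi=0$ on $\mathcal K_R$ and $\Psi=1$ outside $\mathcal K_{R+1}$. Define
\begin{equation}\label{eq:LN}
\begin{split}
  L_N:={}&\tfrac12|\dot r-b(r_1)e_1|^2+\tfrac12\dot x^2+\tfrac12|\dot z-\Omega|^2
  +\tfrac12\sum_{e=1}^2|\dot y^e-Z^e_N(z,\xi,y^e)|^2\\
  &+\Psi(\xi,y^1,y^2)\sum_{i\ge1}2^{-i^2}\widetilde\chi_i(r_1).
\end{split}
\end{equation}
This is a Lagrangian of the form \eqref{eq:form}.

\begin{lemma}\label{lem:smooth}
Each $L_N$ is $C^\infty$, and $N\mapsto L_N$ is continuous in the $C^\infty$
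topology. At each point, the full Taylor series of $L_N$ is locally constant in
$N$.
\end{lemma}

\begin{proof}
Fix $k$. The sums $\sum_{l\prec n}\nu_n/\nu_l$ are bounded. By \eqref{eq:clock},
the chain rule and induction on $n$, we have
$|D^js_n|\le(C_k^{\,n}2^{n!})^j$ for $1\le j\le k$. Hence the $n$-th term in
\eqref{eq:field} has $C^k$ norm at most
\[
  C_k^{\,n}\,2^{k\cdot n!}\,J_n^{2k+2}\,\nu_n ,
\]
with a new constant $C_k$. By \eqref{eq:scales} this is summable, uniformly in
$N$. Each $c^N_n$ is locally constant in $N$, so the first two assertions follow.

If a point lies in the support of $a_nY_{J_n}(s_n,\cdot)$, then
$s_n\in(0,\frac12)$ there. Hence $a_{n'}$ vanishes nearby for all $n'\succ n$.
So each series in \eqref{eq:field} has at most one term which can contribute to
the Taylor series at a given point, and its index does not depend on $N$.
\end{proof}

Fix $N$. Let $F_n(s,\xi)$ be the flow from time $0$ to time $s$ of
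$dy/ds=c^N_n(r_1)Y_{J_n}(s,\xi,y)$. By Lemma~\ref{lem:test}(a) it is $1$-periodic
in $s$ and equals the identity for $s\in[\frac12,1]$. For $n\equiv e\pmod2$ put
\[
  \Phi_n(z,\xi):=F_e(s_e(z),\xi)\circ F_{e+2}(s_{e+2}(z),\xi)\circ\dots\circ
  F_n(s_n(z),\xi),
\]
and set $\Phi_{-1}=\Phi_0=\mathrm{id}$. By the choice of $\beta$,
\begin{equation}\label{eq:rest}
  a_n(z)\ne0\quad\Longrightarrow\quad\Phi_{n-2}(z,\xi)=\mathrm{id}.
\end{equation}
Let $Z^{e,n}_N$ be the sum of the terms of index at most $n$ in $Z^e_N$.
Differentiating $\Phi_n=\Phi_{n-2}\circ F_n$ and using \eqref{eq:speed} and
\eqref{eq:rest}, we obtain by induction
\begin{equation}\label{eq:conj}
  \partial_\Omega\Phi_n=Z_N^{e,n}\circ\Phi_n .
\end{equation}

\subsection{Transparency and barriers}

\begin{proposition}\label{prop:transp}
If $N\in\mathcal F$, then $L_N$ is transparent.
\end{proposition}

\begin{proof}
Fix $i$, and let $n_1,n_2>\max(N_1,\dots,N_i)$ be odd and even respectively. On
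$\{0\le r_1\le1-2^{-i}\}$ we have $Z^e_N=Z^{e,n_e}_N$. Let $\widehat W$ be a
piecewise linear interpolation of $W|_{[0,1]}$ such that
$|\widehat W-W|\le\eta_{J_n}$ for all $n\le\max(n_1,n_2)$. For large $T$ consider
\[
  \xi(t)=\bigl(\widehat W(t/T),\,t/T\bigr),\qquad z(t)=t\Omega,\qquad
  y^e(t)=\Phi_{n_e}(z(t),\xi(t))(0),
\]
stopped when $r_1$ first equals $1-2^{-i}$. By \eqref{eq:conj},
$\dot y^e-Z^e_N=D_\xi\Phi_{n_e}\,\dot\xi=O(1/T)$. So the quadratic terms in
\eqref{eq:LN} contribute $O(1/T)$ to the action.

Wherever some $\widetilde\chi_j(r_1)$ is nonzero, every $c_n^N(r_1)$ equals $0$
or $1$. By Lemma~\ref{lem:test}(b), each factor of $\Phi_{n_e}$ then maps
$\{|y|\le R\}$ into itself, so $\Psi=0$. Hence the potential vanishes along the
curve.
\end{proof}

\begin{proposition}\label{prop:barrier}
If $N_i=\infty$, then $L_N$ has a barrier on $I_i$.
\end{proposition}

\begin{proof}
Let $\rho$ be small, and choose $n$ with
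$\lambda^{-J_n}\le\rho<\lambda^{-J_{n-1}}$. Then $n\ge i$, so $c^N_n=1$ on $I_i$.
By \eqref{eq:scales} and Lemma~\ref{lem:test}(a), as $\rho\to0$,
\begin{equation}\label{eq:sub}
  T:=3/\nu_n\le\rho^{-o(1)},\qquad
  \|D_y\Phi_{n-2}^{-1}\|_\infty\le\exp\Bigl(C\sum_{l\le n-2}J_l^2\Bigr)\le\rho^{-o(1)}.
\end{equation}
In particular $1\le T\le\rho^{2-\theta}$. Consider a curve on $[0,T]$ with
$r_1\in I_i$ and action at most $\rho^\theta$.

The curve stays in $\mathcal K_{R+2}$. Otherwise, since the drift in
\eqref{eq:LN} is bounded, it would spend a definite time outside
$\mathcal K_{R+1}$, and its action would be at least $c\,2^{-i^2}$.

By Cauchy--Schwarz, the velocity of the curve differs from the drift by at most
$(2T\rho^\theta)^{1/2}$ in $L^1(0,T)$. Hence $\xi(t)$ and $z(t)$ stay within
$\rho^{\theta/2-o(1)}$ of $\xi_0:=\xi(0)$ and $\bar z(t):=z(0)+t\Omega$. Let
$y=y^e$, where $e\equiv n\pmod 2$. Since $Z^e_N$ is Lipschitz,
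\begin{equation}\label{eq:err}
  \int_0^T\bigl|\dot y-Z^e_N(\bar z(t),\xi_0,y)\bigr|\,dt\le\rho^{\theta/2-o(1)}.
\end{equation}

By \eqref{eq:clock} and \eqref{eq:speed}, a lift $s(t)$ of $s_n(\bar z(t))$ is
nondecreasing and increases by $3+o(1)$ on $[0,T]$. For a suitable choice of
the lift, it maps some interval $[t_0,t_1]\subset[0,T]$ onto $[0,\frac14]$. On
this interval $\beta(s)=0$, so the terms of index larger than $n$ vanish and
\[
  Z^e_N(\bar z,\xi_0,y)=Z_N^{e,n-2}(\bar z,\xi_0,y)+\dot s\,Y_{J_n}(s,\xi_0,y).
\]
Put $\widehat y(t):=\Phi_{n-2}(\bar z(t),\xi_0)^{-1}(y(t))$. By \eqref{eq:conj},
this change of variables removes the first term on the right. By
\eqref{eq:rest}, it is the identity whenever $\dot s\ne0$. It therefore leaves
the second term unchanged, and $|\widehat y|=|y|\le R+2$ at these times. From
\eqref{eq:sub}, \eqref{eq:err} and $\theta>2$ we get
\[
  \int_{t_0}^{t_1}\Bigl|\frac{d\widehat y}{dt}-\dot s\,Y_{J_n}(s,\xi_0,\widehat y)\Bigr|\,dt
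  \le\rho^{\theta/2-o(1)}\le\rho .
\]
Lemma~\ref{lem:test}(c) gives $\delta(r(0))\le C\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Propositions~\ref{prop:transp}, \ref{prop:barrier} and~\ref{prop:dich}, the
family \eqref{eq:LN} satisfies \eqref{eq:dich}. By Lemma~\ref{lem:smooth}, it
satisfies the other hypotheses of Proposition~\ref{prop:baire} for every
$\sigma\le\infty$. This proves the case $d=16$. For $d>16$, add the kinetic
energy of a free particle on $\T^{d-16}$. By Proposition~\ref{prop:facts}(2),
this replaces the Aubry set by its product with $\T^{d-16}$.
\end{proof}

By Corollary~\ref{cor:conv}, the family \eqref{eq:LN} necessarily contains
smooth Lagrangians for which Assumption~\ref{ass} fails.

We end by showing that complete knowledge of the Lagrangian does not remove the
obstruction. A function is \emph{computable} if an algorithm evaluates it to
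any prescribed accuracy.

\begin{corollary}\label{cor:comp}
There is a computable $C^\infty$ Tonelli Lagrangian $L$ on $\T^{17}$ such that no
computable sequence of finite sets of rational points converges to
$\mathcal A_L$ in the Hausdorff distance.
\end{corollary}

\begin{proof}
Take all the cutoffs and isotopies above to be computable, and the intervals
$I_j$ to have rational endpoints. Let $N(j)_i$ be the running time, possibly
infinite, of the $j$-th Turing machine on input $i$. The relation $n\le N(j)_i$
is decidable, and $N(j)\in\mathcal F$ exactly when this machine halts on all
inputs.

Add a coordinate $x'\in\R/\Lambda\Z$, and let $x_j'$ be the midpoint of $I_j$. In
\eqref{eq:field}, replace $c^N_n(r_1)$ by
$\sum_{j\le n}\chi_j(x')c_n^{N(j)}(r_1)$. To \eqref{eq:LN}, add
\[
  \tfrac12(\dot x')^2+\sum_{j\ge1}2^{-j^2}\chi_j(x')\,(x'-x'_j)^2 .
\]
The explicit bounds in Lemma~\ref{lem:smooth} show that the resulting Lagrangian
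$L$ is smooth and computable. Its critical value is zero.

Let $I_j'$ be the middle third of $I_j$. A curve which starts in $\{x'\in I'_j\}$
needs a definite action to leave $\{x'\in I_j\}$. On the latter set, $L$ is the
sum of the added terms and of $L_{N(j)}$ with the tests of index $n<j$ deleted.
This deletion does not affect the proofs of Propositions~\ref{prop:transp}
and~\ref{prop:barrier}. Hence $U\times\{x'_j\}\subset\mathcal A_L$ if
$N(j)\in\mathcal F$, and $(U\times I'_j)\cap\mathcal A_L=\varnothing$ otherwise.

Fix a closed rational box $K\subset U$ with nonempty interior. Suppose that a
computable sequence of finite sets converges to $\mathcal A_L$. Then its terms
eventually meet $K\times I'_j$ if $N(j)\in\mathcal F$, and eventually miss it
otherwise. The set of machines halting on all inputs would thus be computable
in the limit. This is impossible, since that set is $\Pi^0_2$-complete, whereas
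sets computable in the limit are $\Delta^0_2$ \cite{Soare}.
\end{proof}

\end{document}
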